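\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\K{\mathbb{K}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cP{\mathcal{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\one{\mathbf{1}}
\newcommand\Id{\mathrm{Id}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The Feichtinger conjecture for Schauder frames]
{The Feichtinger conjecture for Schauder frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frame of infinite excess may still be close to a basis, in the sense
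that it splits into finitely many basic sequences. For Hilbert frames
which are bounded below in norm this always happens, by the solution of
the Kadison--Singer problem. We determine the classical sequence spaces
in which the same holds for Schauder frames. In $c_0$, $\ell_1$ and
$\ell_2$, every unconditional Schauder frame $(x_i,f_i)$ with
$\inf|f_i(x_i)|>0$ is a finite union of unconditional basic sequences.
For $1<p<\infty$ and $p\ne2$, the spaces $\ell_p$ and $L_p$ have an
unconditional Schauder frame with $f_i(x_i)\to1$ which is not a finite
union of basic sequences, however the pieces are ordered. As an
application, these spaces $\ell_p$ have an unconditional basis for
which paving, restricted invertibility and the unique extension of pure
states all fail.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways of saying that a frame in a Hilbert space
is almost a basis. The first is that it becomes a Riesz basis once
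finitely many vectors are removed. Such frames were characterized by
Holub \cite{Ho}. The second, which allows infinite excess, is that it
is a finite union of Riesz basic sequences. Feichtinger conjectured
that every frame $(x_i)$ with $\inf\|x_i\|>0$ has the second property.
His conjecture is equivalent to the Kadison--Singer problem \cite{KS}
and to the paving conjecture (see \cite{An,CCLV,CT}), and it was proved
by Marcus, Spielman and Srivastava \cite{MSS}.

In a Banach space the role of frames is played by Schauder frames
\cite{CDOSZ,CHL}; see \cite{LT} for recent work on unconditional
Schauder frames in $L_p$. Liu and Zheng \cite{LZ} asked which Schauder
frames can be treated as bases, and answered the question in the first
sense: a Schauder frame has finite excess exactly when the kernel of
its minimal-associated reconstruction operator does not contain $c_0$.
Much less is known about the second sense. Paving holds for the unit
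vector bases of $\ell_1$ and $c_0$ \cite{BHKW}. Bourgain and Tzafriri
\cite{BT} proved that a bounded operator on $\ell_p^n$ with unit
diagonal is well invertible on a set of coordinates of proportional
size. Banach space versions of the Feichtinger conjecture are listed as
problems in \cite{Kr}. The closest negative result known to us is that
of Laustsen, Lechner and M\"uller \cite{LLM}, who found, on a space of
Gowers with an unconditional basis, an operator with large diagonal
through which the identity does not factor.

We show that the Feichtinger conjecture for unconditional Schauder
frames holds in $c_0$, $\ell_1$ and $\ell_2$, and fails in every other
$\ell_p$ and in $L_p$ for $1<p<\infty$, $p\ne 2$. The positive cases
combine known arguments. The counterexample is the main result. In
Section 3 we introduce lattices whose norm is built from many
transversal partitions, and prove that they are complemented in
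$\ell_p$ with a constant independent of the number of partitions. In
Section 4 we use them to let one operator act as a shift along many
different paths at once. Each path is visible only to vectors adapted
to its own partition, so the operator stays bounded, while every large
set of coordinates contains many copies of some path. In Section 5 we
deduce that paving, restricted invertibility and the Kadison--Singer
property fail for an unconditional basis of $\ell_p$. That basis is not
the unit vector basis, and we do not settle the paving problem for the
unit vector basis of $\ell_p$ or for the Haar basis of $L_p$.

\section{Preliminaries}

The scalar field $\K$ is real or complex. We write $[m]=\{1,\dots,m\}$,
$\one_D$ for the indicator of a set $D$, and $p'$ for the exponent
conjugate to $p$. For standard facts on Banach spaces we refer to
\cite{AK}.

For a finite set $\Omega$, a \emph{lattice on $\Omega$} is the space
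$\K^\Omega$ with a norm for which the unit vector basis is
$1$-unconditional. Its dual is a lattice on $\Omega$ under the bilinear
pairing, and the adjoint of a matrix $T$ is the transpose $T^\top$.

For a finite dimensional space $E$ and $1<p<\infty$, let $\gamma_p(E)$
be the infimum of $\|J\|\|W\|$ over all $N$ and all operators
$J:E\to\ell_p^N$, $W:\ell_p^N\to E$ with $WJ=\Id$. We have
$\gamma_{p'}(E^*)=\gamma_p(E)$, and $\gamma_p$ of a finite $\ell_p$-sum
is at most the maximum of $\gamma_p$ over the summands. Khintchine's
inequality gives $\sup_n\gamma_p(\ell_2^n)<\infty$. By a theorem of
Pe{\l}czy\'nski \cite{Pe}, every infinite dimensional complemented
subspace of $\ell_p$ is isomorphic to $\ell_p$. In particular,
$(\sum E_n)_{\ell_p}$ is isomorphic to $\ell_p$ whenever the $E_n$ are
nonzero and $\sup_n\gamma_p(E_n)<\infty$.

We need three probabilistic inequalities. The first is due to Rosenthal
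\cite{Ro}. For $s>1$ there is $C_s$ such that independent random
variables $Y_i\ge0$ satisfy
\begin{equation}\label{eq:ros}
\E\Big(\sum Y_i\Big)^s\le
C_s\Big(\sum\E Y_i^s+\Big(\sum\E Y_i\Big)^s\Big).
\end{equation}

Next, for $q\ge2$ there is $B_q\ge1$ with the following property. Let
$(\chi_G)$ be independent real random variables of mean zero with
$|\chi_G|\le M$, divided into $r$ disjoint families. If $G_l$ runs over
the $l$-th family, then for all real coefficients
\begin{equation}\label{eq:chaos}
\Big\|\sum c_{G_1,\dots,G_r}\chi_{G_1}\cdots\chi_{G_r}\Big\|_q\le
(B_qM)^r\Big(\sum c_{G_1,\dots,G_r}^2\Big)^{1/2}.
\end{equation}
For $r=1$ this follows from symmetrization and Khintchine's inequality.
The general case follows by induction, conditioning on all families but
one and using the triangle inequality in $L_{q/2}$.

Finally, let $g$ be a uniformly random permutation of a finite set $I$,
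and let $C,D\subset I$ with $|D|\ge\beta|I|$. Hoeffding's inequality
for sampling without replacement \cite{Hoe} gives
\begin{equation}\label{eq:hoe}
\Prob\big(|C\cap gD|<\beta|C|/2\big)\le\exp(-\beta^2|C|/2).
\end{equation}

\section{The Feichtinger Property and Partition Lattices}

This section contains the definitions concerning frames, and the
lattices from which the counterexample is built.

\begin{definition}
A sequence $(x_i,f_i)\subset X\times X^*$ is a \emph{Schauder frame} of
the Banach space $X$ if $x=\sum f_i(x)x_i$ for all $x\in X$. It is
\emph{unconditional} if all these series converge unconditionally, and
it has \emph{large diagonal} if $\inf_i|f_i(x_i)|>0$.

We say that $X$ has the \emph{Feichtinger property} if, for every
unconditional Schauder frame $(x_i,f_i)$ of $X$ with large diagonal,
$\N$ can be partitioned into finitely many sets $\sigma$ such that each
$(x_i)_{i\in\sigma}$ is an unconditional basic sequence.
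\end{definition}

\begin{remark}
If $(x_i)$ is a Hilbert frame and $(f_i)$ is its canonical dual, then
$f_i(x_i)$ is comparable to $\|x_i\|^2$. So large diagonal is exactly
Feichtinger's hypothesis.

The number $1-f_i(x_i)$ can be viewed as the excess located at the
index $i$. Indeed, for a near-Schauder basis the excess is the
dimension of the kernel of the minimal-associated reconstruction
operator \cite{LZ}, and the trace of the natural projection onto this
kernel is $\sum(1-f_i(x_i))$.
\end{remark}

\begin{definition}
Let $(\cP_v)_{v\in V}$ be a finite nonempty family of partitions of a
finite set $I$. The members of the partitions are called \emph{cells}.
Cells of different partitions are regarded as different, even if they
coincide as sets. The family is \emph{transversal} if any two different
cells have at most four points in common.

Given $2<q<\infty$, $\eta>0$ and numbers $\lambda_v\ge1$, the
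\emph{partition lattice} is $\K^I$ with the norm
\begin{equation}\label{eq:norm}
\|x\|=\Big(\|x\|_q^q+\eta^q\|x\|_2^q+
\eta^q\sum_{v\in V}\lambda_v^q|x|_v^q\Big)^{1/q},
\end{equation}
where $|x|_v=\big(\sum_{G\in\cP_v}\|x\one_G\|_2^q\big)^{1/q}$.
\end{definition}

Without the last sum, \eqref{eq:norm} is the norm of a Rosenthal space
\cite{Ro}. Norms given by several partitions and weights were studied
by Alspach and Tong \cite{AT}. We follow Rosenthal's method of
embedding by independent events. What matters for us is that the
constant below does not depend on the number of partitions.

\begin{proposition}\label{pp:compl}
For each $2<q<\infty$ there is a constant $K_q$ with the following
property. For every finite family $(\lambda_v)_{v\in V}$ in
$[1,\infty)$ there is $\eta_0>0$ such that, for all $0<\eta\le\eta_0$,
all finite sets $I$ and all transversal families $(\cP_v)_{v\in V}$ on
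$I$, the partition lattice $E$ satisfies $\gamma_q(E)\le K_q$.
\end{proposition}

We fix some notation for the proof. Put
\[
s=q/2,\qquad \Delta=|V|,\qquad \pi_v=\lambda_v^{-q/(s-1)},\qquad
\pi_*=\min_v\pi_v,\qquad \rho=\eta^{q/(s-1)}.
\]
The phrase ``for small $\rho$'' will refer to a bound which depends
only on $q$ and $(\lambda_v)$. We assume $\rho\le\prod_v\pi_v$. The
letter $G$ runs over the cells of all the partitions, and $\pi_G=\pi_v$
for $G\in\cP_v$. On a finite probability space take independent
$\{0,1\}$-valued random variables $\xi_G$ and $\zeta_i$ $(i\in I)$ with
$\E\xi_G=\pi_G$ and $\E\zeta_i=\rho/\prod_v\pi_v$. Let
\[
\alpha_i=\zeta_i\prod_{G\ni i}\xi_G,\qquad\text{so that}\quad
\E\alpha_i=\rho.
\]
For $\mu\in[0,\infty)^I$ write $\mu(D)=\sum_{i\in D}\mu_i$ and
\[
\Phi(\mu)=\rho^{1-s}\sum_i\mu_i^s+\mu(I)^s+\sum_G\pi_G^{1-s}\mu(G)^s.
\]
These choices are made so that
\begin{equation}\label{eq:Phi}
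\|x\|^q=\Phi(\mu)\qquad\text{when}\quad\mu_i=\rho^{1/s'}|x_i|^2.
\end{equation}

\begin{lemma}\label{lm:lower}
Let $\varphi_i\ge0$ be random variables with
$\varphi_i=\varphi_i\alpha_i$, and put $\mu_i=\E\varphi_i$ and
$H=\sum_i\varphi_i$. For small $\rho$ we have
$\Phi(\mu)\le(2+2^s)\E H^s$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\rho^{1-s}\mu_i^s\le\E\varphi_i^s$. So the
first term of $\Phi(\mu)$ is at most $\E H^s$, and so is the second.
For the third term it suffices, by duality, to show that
\begin{equation}\label{eq:dual}
\sum_Gb_G\mu(G)\le2\|H\|_s\qquad\text{whenever}\quad
b_G\ge0,\quad\sum_G\pi_Gb_G^{s'}\le1.
\end{equation}

Let $c_i$ be the second largest of the $\Delta$ numbers $b_G$ with
$G\ni i$, and $c_i=0$ if $\Delta=1$. Put $U=\max_Gb_G\xi_G$ and
$U'=\max_ic_i\alpha_i$. On the event $\alpha_i=1$ we have
$\sum_{G\ni i}b_G\le U+\Delta U'$. Hence
\[
\sum_Gb_G\mu(G)=\E\sum_i\varphi_i\sum_{G\ni i}b_G
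\le\|H\|_s\big(\|U\|_{s'}+\Delta\|U'\|_{s'}\big).
\]
Clearly $\E U^{s'}\le\sum_G\pi_Gb_G^{s'}\le1$. For $t>0$ let $N(t)$ be
the number of cells with $b_G>t$. By transversality, at most $4N(t)^2$
points satisfy $c_i>t$. Therefore
\[
\Prob(U'>t)\le\min\{1,4\rho N(t)^2\}\le2\sqrt\rho\,N(t).
\]
Integrating against $s't^{s'-1}dt$, we get
$\E(U')^{s'}\le2\sqrt\rho\sum_Gb_G^{s'}\le2\sqrt\rho/\pi_*$. Thus
$\Delta\|U'\|_{s'}\le1$ for small $\rho$, which proves \eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lm:upper}
There is $A_q$, depending only on $q$, such that for small $\rho$
\[
\E\Big(\sum_i\mu_i\alpha_i/\rho\Big)^s\le A_q\Phi(\mu)
\qquad\text{for all }\mu\in[0,\infty)^I.
\]
\end{lemma}

\begin{proof}
We may assume $\Phi(\mu)=1$. Then $\mu(I)\le1$ and
$\max_i\mu_i\le\rho^{1/s'}$. Conditionally on $(\xi_G)$, the variables
$\mu_i\alpha_i/\rho$ are independent. So \eqref{eq:ros} gives
\[
\E\Big(\sum_i\mu_i\alpha_i/\rho\Big)^s\le C_s(1+\E Z^s),\qquad
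Z=\sum_i\mu_i\prod_{G\ni i}\frac{\xi_G}{\pi_G}.
\]
It remains to bound $\|Z\|_s$ in terms of $q$. Let
$\chi_G=\xi_G/\pi_G-1$, which has mean zero and satisfies
$|\chi_G|\le1/\pi_*$. If $G_v(i)$ denotes the cell of $\cP_v$
containing $i$, then
\[
Z=\mu(I)+\sum_G\mu(G)\chi_G+\sum_{S\subset V,\ |S|\ge2}Z_S,\qquad
Z_S=\sum_i\mu_i\prod_{v\in S}\chi_{G_v(i)}.
\]

If $|S|\ge2$, each monomial of $Z_S$ comes from at most four points
$i$. So the sum of the squares of its coefficients is at most
$4\sum\mu_i^2\le4\rho^{1/s'}$. By \eqref{eq:chaos},
\[
\sum_{|S|\ge2}\|Z_S\|_s\le\sum_{|S|\ge2}\|Z_S\|_q
\le2(2B_q/\pi_*)^\Delta\rho^{1/(2s')},
\]
which is at most $1$ for small $\rho$.

For the linear term, put $\theta=\pi_*^2/(B_q^2\Delta)$. Call a cell
\emph{heavy} if $\mu(G)>\theta$ and \emph{light} otherwise. Since
$\sum_G\mu(G)\le\Delta$, inequality \eqref{eq:chaos} gives
\[
\Big\|\sum_{G\text{ light}}\mu(G)\chi_G\Big\|_s
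\le\frac{B_q}{\pi_*}(\theta\Delta)^{1/2}=1.
\]
There are at most $\Delta/\theta$ heavy cells, so at most
$4(\Delta/\theta)^2$ points lie in more than one of them. Hence, for
small $\rho$,
\[
\sum_{G\text{ heavy}}\mu(G)\le\mu(I)+4\Delta(\Delta/\theta)^2\rho^{1/s'}
\le2.
\]
Applying \eqref{eq:ros} to the variables $\mu(G)\xi_G/\pi_G$ with $G$
heavy, and using $\sum_G\pi_G^{1-s}\mu(G)^s\le1$, we obtain
\[
\Big\|\sum_{G\text{ heavy}}\mu(G)\chi_G\Big\|_s
\le\big(C_s(1+2^s)\big)^{1/s}+2.
\]
Altogether $\|Z\|_s\le5+(C_s(1+2^s))^{1/s}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:compl}]
Choose $\eta_0$ so that both lemmas apply. Define
$J:E\to L_q(\ell_2^I)$ and $W:L_q(\ell_2^I)\to E$ by
\[
Jx=\rho^{-1/q}(x_i\alpha_i)_{i\in I},\qquad
Wy=\rho^{1/q-1}\big(\E(y_i\alpha_i)\big)_{i\in I}.
\]
Then $WJ=\Id$. With $\mu$ as in \eqref{eq:Phi} we have
$\|Jx\|^q=\E(\sum\mu_i\alpha_i/\rho)^s$, so $\|J\|^q\le A_q$ by
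Lemma \ref{lm:upper}. If $x=Wy$, the Cauchy--Schwarz inequality gives
\[
\rho^{1/s'}|x_i|^2=\rho^{-1}|\E(y_i\alpha_i)|^2\le\E(|y_i|^2\alpha_i).
\]
So Lemma \ref{lm:lower}, with $\varphi_i=|y_i|^2\alpha_i$, gives
$\|W\|^q\le2+2^s$. Finally, $L_q(\ell_2^I)$ is a finite $\ell_q$-sum of
Hilbert spaces, so its constant $\gamma_q$ is bounded in terms of $q$.
\end{proof}

\section{Main Results}

Our main theorem shows that the Feichtinger conjecture fails in
$\ell_p$, even for frames whose excess at the index $i$ tends to zero.

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $p\ne2$. There is an unconditional Schauder frame
$(x_i,f_i)$ of $\ell_p$ such that
\begin{enumerate}
\item[a)] $(x_i)$ and $(f_i)$ are bounded, $f_i(x_i)\ge1/2$ for all
$i$, and $f_i(x_i)\to1$;
\item[b)] every finite partition of $\N$ has a member $\sigma$ such
that no ordering of $(x_i)_{i\in\sigma}$ is a basic sequence.
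\end{enumerate}
\end{theorem}

This leads to a complete answer for the classical spaces.

\begin{corollary}\label{cor:class}
\begin{enumerate}
\item[a)] The space $c_0$ has the Feichtinger property. For
$1\le p<\infty$, the space $\ell_p$ has it if and only if $p=1$ or
$p=2$.
\item[b)] Let $X$ have an unconditional basis and a complemented
subspace isomorphic to $\ell_p$, where $1<p<\infty$ and $p\ne2$. Then
$X$ has a frame as in Theorem \ref{th:main}. In particular, for
$1<p<\infty$ the space $L_p[0,1]$ has the Feichtinger property if and
only if $p=2$.
\end{enumerate}
\end{corollary}

The theorem rests on the following finite dimensional statement.

\begin{proposition}\label{pp:finite}
Let $1<p<\infty$ and $p\ne2$. There is a constant $K$ such that for
every $0<\eps<1$ there are a finite set $\Omega$, a lattice $E$ on
$\Omega$ with $\gamma_p(E)\le K$, and an operator $T$ on $E$ with zero
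diagonal and $\|T\|\le2$, which have the following property.

For every $\sigma\subset\Omega$ with $|\sigma|\ge\eps|\Omega|$ and
every linear order on $\sigma$, there are a vector $y$ supported in
$\sigma$ and an initial segment $\sigma_1$ of $\sigma$ such that
\begin{equation}\label{eq:goal}
\|(\Id-T)y\|<\eps\,\|(\Id-T)(y\one_{\sigma_1})\|.
\end{equation}
\end{proposition}

We first describe the underlying graph. Fix $p$ and $\eps$. Choose an
integer $h$ with
\begin{equation}\label{eq:h}
2(2h)^{1/p}+1<\eps(h/2-1).
\end{equation}
Put $k=2h$, $\beta=\eps/4$ and $\tau=(\beta/2)^k$, and choose integers
$m\ge4k/\eps$ and $R\ge2k/(\tau\beta^2)$.

The vertices of the graph are $1,\dots,m$ and $\infty$. For each choice
of $a_1<\dots<a_k$ in $[m]$ we add $R$ directed paths
\[
a_1\to a_2\to\dots\to a_k\to\infty,
\]
each made of $k$ new edges. These paths are called \emph{routes}. The
result is a finite directed multigraph without directed cycles, in
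which every edge belongs to exactly one route. Let $\cE$ be the set of
edges, and $\cE_0$ the set of those which do not end at $\infty$. For
$a\in[m]$ let $V_a$ be the set of all directed paths from $a$ to
$\infty$. It is finite and nonempty. If $e$ is an edge from $a$ to $b$
and $\omega\in V_b$, then $e\omega\in V_a$ denotes the concatenation.

Let $I$ be a set of $n^3$ points, and let $\cP$ be a partition of $I$
into $n^2$ sets of size $n$. Given permutations $(g_e)_{e\in\cE}$ of
$I$ and a path $\omega=e_1\cdots e_r$, we put
\[
g_\omega=g_{e_r}\circ\dots\circ g_{e_1},\qquad
\cP_\omega=\{g_\omega^{-1}G:G\in\cP\}.
\]

\begin{lemma}\label{lm:perm}
For all sufficiently large $n$ the permutations can be chosen so that:
\begin{enumerate}
\item[i)] for each $a\in[m]$, the family $(\cP_\omega)_{\omega\in V_a}$
is transversal;
\item[ii)] for all $a_1<\dots<a_k$ in $[m]$ and all
$D_1,\dots,D_k\subset I$ of size at least $\beta|I|$, there is a route
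with vertices $a_1,\dots,a_k,\infty$ whose terminal segments
$\omega_t\in V_{a_t}$ satisfy
$\big|\bigcap_{t=1}^kg_{\omega_t}D_t\big|\ge\tau|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $g_e$ independently and uniformly. Let $\omega\ne\omega'$ be
in $V_a$. Some edge of $\omega$ is not in $\omega'$, and it occurs once
in $\omega$. Conditionally on the permutations of all other edges,
$g_{\omega'}$ is fixed and $g_\omega$ is uniform. So for $G,G'\in\cP$,
the probability that $g_\omega^{-1}G$ and $g_{\omega'}^{-1}G'$ share
five points is at most $n^5(n/n^3)^5=n^{-5}$. There are $n^4$ pairs
$G,G'$, and the graph does not depend on $n$. Hence i) fails with
probability $O(1/n)$.

Now fix $(a_t)$ and $(D_t)$. For one route, the permutations
$g_{\omega_1},\dots,g_{\omega_k}$ are independent and uniform. Apply
\eqref{eq:hoe} successively, intersecting with one set
$g_{\omega_t}D_t$ at a time. This shows that
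$|\bigcap_tg_{\omega_t}D_t|\ge(\beta/2)^k|I|$ outside an event of
probability at most $k\exp(-\tau\beta^2|I|/2)$. The $R$ routes with the
given vertices are independent, so all of them fail with probability at
most $k^Re^{-k|I|}$. There are at most $m^k2^{k|I|}$ choices of $(a_t)$
and $(D_t)$. Hence the probability that ii) fails tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:finite}]
Let $q=\max\{p,p'\}>2$. We construct a lattice $E$ with
$\gamma_q(E)\le K_q$ and an operator $T$ on it. If $p=q$ we use
$(E,T)$, and if $p=q'$ we use $(E^*,T^\top)$.

\smallskip
\emph{Step 1. The lattice.}
Put $\kappa=1/(2k^2|\cE|)$. Call a path \emph{straight} if it is a
terminal segment of a route. For a path $\omega$ ending at $\infty$,
let $j(\omega)\in[k]$ be the number of edges in its longest straight
terminal segment, and put $\lambda_\omega=\kappa^{j(\omega)-k}\ge1$.
Then
\begin{equation}\label{eq:lambda}
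\lambda_{e\omega}=
\begin{cases}
\kappa\lambda_\omega&\text{if $e\omega$ is straight},\\
\lambda_\omega&\text{otherwise}.
\end{cases}
\end{equation}
Choose $\eta>0$ so small that Proposition \ref{pp:compl} applies to
each of the families $(\lambda_\omega)_{\omega\in V_a}$, $a\in[m]$.
Then choose $n$ so large that Lemma \ref{lm:perm} applies and
\begin{equation}\label{eq:n}
N\Big(1+2^q\eta^q\sum_{\omega\in V_a}\lambda_\omega^q\Big)
\le\eta^qN^{q/2}\qquad\text{for all }N\ge\tau n,\ a\in[m].
\end{equation}
Fix permutations as in the lemma. Let $E_a$ be the partition lattice on
$I$ given by $\eta$ and $(\cP_\omega,\lambda_\omega)_{\omega\in V_a}$.
Let $E=(\sum_{a\in[m]}E_a)_{\ell_q}$. This is a lattice on
$\Omega=[m]\times I$, and $\gamma_q(E)\le K_q$. We call $\{a\}\times I$
the \emph{layer} $a$.

We record three estimates. Let $D\subset I$ have $N\ge\tau n$ points.
If $D$ meets each cell of $\cP_\omega$ in at most four points, then
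$|\one_D|_\omega^q\le2^qN$. So \eqref{eq:n} gives
\begin{equation}\label{eq:spread}
\|\one_D\|_{E_a}\le2\eta\sqrt N
\end{equation}
if this holds for all $\omega\in V_a$. If instead $D$ lies in a cell of
$\cP_\omega$ for some $\omega\in V_a$, then it meets the cells of the
other partitions in at most four points. In this case \eqref{eq:n}
gives
\begin{equation}\label{eq:cell}
\eta\lambda_\omega\sqrt N\le\|\one_D\|_{E_a}\le2\eta\lambda_\omega\sqrt N,
\end{equation}
and moreover
\begin{equation}\label{eq:celldual}
\frac{\sqrt N}{2\eta\lambda_\omega}\le\|\one_D\|_{E_a^*}
\le\frac{\sqrt N}{\eta\lambda_\omega}.
\end{equation}
The upper bound in \eqref{eq:celldual} holds because
$|\langle\one_D,x\rangle|\le\sqrt N\,|x|_\omega$. The lower bound
follows by testing on $\one_D$.

\smallskip
\emph{Step 2. The operator.}
For an edge $e\in\cE_0$ from $a$ to $b$, let $U_e$ send the unit vector
at $(a,i)$ to the unit vector at $(b,g_ei)$, and let it vanish on the
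other layers. Put
\[
T=\kappa\sum_{e\in\cE_0}U_e.
\]
Every edge joins different layers, so $T$ has zero diagonal.

For $x=(x_a)\in E$, let $\nu(x)$ be the vector with coordinates
\[
\|x_a\|_q,\qquad\eta\|x_a\|_2,\qquad
\nu_\omega(x)=\eta\lambda_\omega|x_a|_\omega
\qquad(a\in[m],\ \omega\in V_a).
\]
Thus $\|x\|=\|\nu(x)\|_q$. If $e$ goes from $a$ to $b$, then
$(U_ex)_b$ is a rearrangement of $x_a$, and
$|(U_ex)_b|_\omega=|x_a|_{e\omega}$ for $\omega\in V_b$. Hence
\[
\nu_\omega(Tx)\le\sum_{e\text{ ends at }b}
\frac{\kappa\lambda_\omega}{\lambda_{e\omega}}\,\nu_{e\omega}(x)
\qquad(\omega\in V_b).
\]
By \eqref{eq:lambda} the coefficient is $1$ if $e\omega$ is straight
and $\kappa$ otherwise. For a given $\omega$, at most one edge $e$
makes $e\omega$ straight, and the path $e\omega$ determines $\omega$.
For the coordinates of the first two kinds, every edge contributes with
coefficient $\kappa$. It follows that, coordinatewise,
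\[
\nu(Tx)\le\Big(\Pi_0+\kappa\sum_{e\in\cE_0}\Pi_e\Big)\nu(x),
\]
where $\Pi_0$ and the $\Pi_e$ are $\{0,1\}$-matrices with at most one
entry $1$ in each row and each column. Therefore
$\|T\|\le1+\kappa|\cE|\le2$.

\smallskip
\emph{Step 3. Choice of a route.}
Let $|\sigma|\ge\eps|\Omega|$ and let $\prec$ be a linear order on
$\sigma$. At least $\eps m/2\ge2k$ layers contain $\eps|I|/2$ or more
points of $\sigma$. Take $2k$ such layers. Call the $k$ with the
smallest indices \emph{lower} and the others \emph{upper}. In each of
them choose a \emph{median}, that is, a point $\theta\in\sigma$ such
that at least half of the points of $\sigma$ in the layer are
$\preceq\theta$ and at least half are $\succeq\theta$.

Let $\theta_-$ be the $h$-th lower median and $\theta_+$ the $h$-th
upper median in the order $\prec$. Let $\sigma_1$ be the initial
segment which ends at the earlier of these two points, and let
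$\sigma_2=\sigma\setminus\sigma_1$. If $\theta_-\prec\theta_+$, then
$\sigma_1$ has at least $\beta|I|$ points in each of $h$ lower layers,
and $\sigma_2$ has at least $\beta|I|$ points in each of $h$ upper
layers. Otherwise the same holds with $\sigma_1$ and $\sigma_2$
exchanged. In both cases we obtain $a_1<\dots<a_k$ and sets
$D_t\subset I$ with $|D_t|\ge\beta|I|$ such that
\begin{equation}\label{eq:split}
\begin{gathered}
\text{the sets $\{a_t\}\times D_t$ with $t\le h$ lie in one of
$\sigma_1,\sigma_2$,}\\
\text{and those with $t>h$ lie in the other.}
\end{gathered}
\end{equation}

Let $e_1\cdots e_k$ be a route given by Lemma \ref{lm:perm} ii), and
let $\omega_t=e_t\cdots e_k$. Then $\lambda_{\omega_t}=\kappa^{1-t}$.
Some member of $\cP$ meets $\bigcap_tg_{\omega_t}D_t$ in a set $B$ of
size $N\ge\tau n$. Put $B_t=g_{\omega_t}^{-1}B$. Then $B_t\subset D_t$,
the set $B_t$ lies in a cell of $\cP_{\omega_t}$, and
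$g_{e_t}B_t=B_{t+1}$ for $t<k$.

\smallskip
\emph{Step 4. The operator acts as a shift.}
For $t\in[k]$ define
\[
y_t=\frac{\one_{\{a_t\}\times B_t}}{\eta\kappa^{1-t}\sqrt N}\in E,
\qquad
y_t^*=\frac{\eta\kappa^{1-t}}{\sqrt N}\,\one_{\{a_t\}\times B_t}\in E^*,
\]
and put $y_{k+1}=0$ and $y_0^*=0$. By \eqref{eq:cell} and
\eqref{eq:celldual}, $1\le\|y_t\|\le2$ and $1/2\le\|y_t^*\|\le1$.

We have $\kappa U_{e_t}y_t=y_{t+1}$ for $t<k$. Let $e\in\cE_0$ be an
edge other than $e_t$ which goes from $a_t$ to some $b$. For every
$\omega\in V_b$ we have $e\omega\ne\omega_t$. So $B_t$ meets each cell
of $\cP_{e\omega}$ in at most four points, that is, $g_eB_t$ meets each
cell of $\cP_\omega$ in at most four points. By \eqref{eq:spread},
$\|\kappa U_ey_t\|\le2\kappa$. Since $e_k\notin\cE_0$, we conclude that
\[
\|Ty_t-y_{t+1}\|\le2\kappa|\cE|=k^{-2}\qquad(t\in[k]).
\]

Similarly, $\kappa U_{e_{t-1}}^\top y_t^*=y_{t-1}^*$ for $t>1$. If $e$
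is any other edge ending at $a_t$, then $e\omega_t$ is not straight, so
$\lambda_{e\omega_t}=\kappa^{1-t}$. The set $g_e^{-1}B_t$ lies in a
cell of $\cP_{e\omega_t}$, so \eqref{eq:celldual} gives
$\|\kappa U_e^\top y_t^*\|\le\kappa$. Hence
\[
\|T^\top y_t^*-y_{t-1}^*\|\le k^{-2}\qquad(t\in[k]).
\]

\smallskip
\emph{Step 5. The vector $y$.}
If $p=q$, put $z_t=y_t$. If $p=q'$, replace $(E,T)$ by $(E^*,T^\top)$
and put $z_t=y^*_{k+1-t}$. In both cases $z_{k+1}=0$, the vectors
$z_1,\dots,z_k$ lie in different layers, and
\[
\tfrac12\|c\|_p\le\Big\|\sum_{t=1}^kc_tz_t\Big\|\le2\|c\|_p,\qquad
\|Tz_t-z_{t+1}\|\le k^{-2}.
\]
Define
\[
y'=\sum_{t=1}^ht\,z_t,\qquad y''=\sum_{t=h+1}^k(k+1-t)z_t,\qquad
y=y'+y''.
\]
By \eqref{eq:split}, $y$ is supported in $\sigma$, and
$y\one_{\sigma_1}$ is either $y'$ or $y''$. Summation by parts gives
\[
(\Id-T)y'=\sum_{t=1}^hz_t-hz_{h+1}+r',\qquad
(\Id-T)y''=hz_{h+1}-\sum_{t=h+2}^kz_t+r'',
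\]
where $\|r'\|,\|r''\|\le h^2k^{-2}=1/4$. Both vectors have norm at
least $h/2-1$, while their sum has norm at most $2k^{1/p}+1$. So
\eqref{eq:goal} follows from \eqref{eq:h}.
\end{proof}

The positive cases come from known arguments: Grothendieck's theorem,
used as by Lindenstrauss and Pe{\l}czy\'nski \cite{LP}, the paving of
nonnegative matrices \cite{BHKW}, and the theorem of \cite{MSS}. For
the paving we recall a short proof which is usually credited to
K.~Ball.

\begin{proposition}\label{pp:positive}
Let $X$ be $c_0$, $\ell_1$ or $\ell_2$, and let $(x_i,f_i)$ be an
unconditional Schauder frame of $X$ with large diagonal. Then
$(x_i/\|x_i\|)$ is a finite union of sequences, each equivalent to the
unit vector basis of $X$ or to a finite part of it.
\end{proposition}

\begin{proof}
After rescaling, $\|x_i\|=1$ and $|f_i(x_i)|\ge\delta>0$. By the
Uniform Boundedness Principle there is $K$ such that, for all finitely
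supported scalars with $|\theta_i|\le1$, all $x\in X$ and all
$g\in X^*$,
\begin{equation}\label{eq:unc}
\Big\|\sum\theta_if_i(x)x_i\Big\|\le K\|x\|,\qquad
\Big\|\sum\theta_ig(x_i)f_i\Big\|\le K\|g\|.
\end{equation}
In particular $\delta\le\|f_i\|\le K$.

If $X=\ell_2$, averaging \eqref{eq:unc} over signs shows that $(f_i)$
and $(x_i)$ are Bessel sequences. With the reconstruction formula, this
makes $(x_i)$ a unit norm Hilbert frame. By \cite{MSS} and \cite{CCLV},
such a frame is a finite union of Riesz basic sequences.

Let $X=\ell_1$. Since $\ell_1$ has cotype $2$, \eqref{eq:unc} shows
that $Ux=(f_i(x))$ defines an operator from $\ell_1$ to $\ell_2$. By
Grothendieck's theorem $U$ is absolutely summing. As
$\|Ux_i\|\ge\delta$, we get
\[
\delta\sum|f_i(x)|\le\sum\|U(f_i(x)x_i)\|\le C\|x\|
\]
for some constant $C$. So the matrix $(|f_i(x_j)|)$ has bounded column
sums. If $X=c_0$, the same argument in $X^*=\ell_1$, with the roles of
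$x_i$ and $f_i$ exchanged, gives $\sum|g(x_i)|\le C\|g\|$. In this case
the matrix has bounded row sums, and
$\|\sum c_ix_i\|\le C\max|c_i|$.

We claim that if $(m_{ij})$ is a nonnegative matrix with zero diagonal
and row sums less than $1$, then its index set has a partition into $r$
sets $\sigma$ such that $\sum_{j\in\sigma}m_{ij}\le2/r$ for
$i\in\sigma$. By compactness we may assume that the matrix is finite,
of size at least two. Increasing the entries, we may also assume that
those off the diagonal are positive and that the row sums equal $1$.
Take $w_i>0$ with $\sum_jw_jm_{ji}=w_i$, and choose a partition which
minimizes $\sum_\sigma\sum_{i,j\in\sigma}w_im_{ij}$. Moving a point
$i\in\sigma$ to another class cannot lower this sum, so
\[
\sum_{j\in\sigma}(w_im_{ij}+w_jm_{ji})
\le\frac1r\sum_j(w_im_{ij}+w_jm_{ji})=\frac{2w_i}r.
\]
This proves the claim.

Apply the claim to a multiple of the off-diagonal part of
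$(|f_i(x_j)|)$, transposed when $X=\ell_1$. We obtain finitely many
sets $\sigma$ on which the off-diagonal column sums (for $\ell_1$) or
row sums (for $c_0$) are at most $\delta/2$. For a finite sum
$x=\sum_{j\in\sigma}c_jx_j$ this gives, respectively,
\[
\sum_{i\in\sigma}|f_i(x)|\ge\frac\delta2\sum|c_j|
\qquad\text{or}\qquad
\sup_{i\in\sigma}|f_i(x)|\ge\frac\delta2\max|c_j|.
\]
The left sides are at most a constant times $\|x\|$. Together with the
upper estimates for $\|x\|$, this finishes the proof.
\end{proof}

We can now prove the theorem and the corollary.

\begin{proof}[Proof of Theorem \ref{th:main}]
For $n\ge2$ let $\Omega_n$, $E_n$ and $T_n$ be given by Proposition
\ref{pp:finite} with $\eps=1/n$. Rescaling the coordinates, we may
assume that the unit vectors of $E_n$ have norm one. Let $F_n$ be the
$\ell_p$-sum of $n+1$ copies of $E_n$. Define $M_n:E_n\to F_n$ and
$L_n:F_n\to E_n$ by
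\begin{align*}
M_nw&=\big(w,\ n^{-1/p}(\Id-T_n)w,\ \dots,\ n^{-1/p}(\Id-T_n)w\big),\\
L_n(y,z_1,\dots,z_n)&=T_ny+n^{-1/p'}(z_1+\dots+z_n).
\end{align*}
Then $L_nM_n=\Id$, $\|M_n\|\le4$ and $\|L_n\|\le3$. So
$P_n=\Id-M_nL_n$ is a nonzero projection of norm at most $13$. Since
$T_n$ has zero diagonal, the diagonal entries of $P_n$ are $1$ on the
first copy of $E_n$ and $1-1/n$ on the other copies. For $y\in E_n$ we
have
\[
P_n(y,0,\dots,0)=\big(w,\ -n^{-1/p}T_nw,\ \dots,\ -n^{-1/p}T_nw\big),
\qquad w=(\Id-T_n)y.
\]
Therefore
\begin{equation}\label{eq:Pn}
\|(\Id-T_n)y\|\le\|P_n(y,0,\dots,0)\|\le3\|(\Id-T_n)y\|.
\end{equation}

The space $F=(\sum F_n)_{\ell_p}$ is isomorphic to $\ell_p$. Let
$(u_i)$ be its unit vector basis, enumerated block by block, and let
$(u_i^*)$ be the biorthogonal functionals. The range $X$ of
$P=\bigoplus P_n$ is infinite dimensional and complemented in $F$, so
it is also isomorphic to $\ell_p$. Put
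\[
x_i=Pu_i,\qquad f_i=u_i^*|_X.
\]
For $x\in X$ we have $x=Px=\sum f_i(x)x_i$, with unconditional
convergence. The numbers $f_i(x_i)$ are the diagonal entries of $P$, so
a) holds.

Identify $\Omega_n$ with the set of indices of the first copy of $E_n$
in $F_n$. Every finite partition of $\N$ has a member $\sigma$ with
$|\sigma\cap\Omega_n|\ge|\Omega_n|/n$ for infinitely many $n$. Fix any
ordering of $\sigma$. For each such $n$, Proposition \ref{pp:finite}
and \eqref{eq:Pn} give scalars $(y_i)$ and an initial segment
$\sigma_1$ of $\sigma\cap\Omega_n$ such that
\[
\Big\|\sum_{i\in\sigma_1}y_ix_i\Big\|>
\frac n3\Big\|\sum_{i\in\sigma\cap\Omega_n}y_ix_i\Big\|.
\]
Hence $(x_i)_{i\in\sigma}$ is not a basic sequence in this ordering.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Part a) follows from Theorem \ref{th:main} and Proposition
\ref{pp:positive}. In b), the space $X$ is isomorphic to
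$X\oplus\ell_p$. Interlace a normalized unconditional basis of the
first summand, paired with its biorthogonal functionals, with the frame
of Theorem \ref{th:main} in the second summand. The resulting frame has
both required properties. The last assertion holds because $L_p[0,1]$
has the unconditional Haar basis and contains $\ell_p$ as a
complemented subspace.
\end{proof}

\begin{remark}
In the terminology of \cite{CDOSZ,LZ}, the space $F$ is an associated
sequence space of the frame, with reconstruction operator $P$. Thus the
space, the associated space and the kernel of the reconstruction
operator are all isomorphic to $\ell_p$.
\end{remark}

The following example explains why the hypothesis in the Feichtinger
property concerns the diagonal rather than the norms.

\begin{example}
Let $(u_i)$ be the unit vector basis of $\ell_1$. The pairs
$(u_i,u_i^*)$, $(u_1,u_i^*)$ and $(-u_1,u_i^*)$, $i\in\N$, form an
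unconditional Schauder frame of $\ell_1$ in which all vectors and
functionals have norm one. The vector $u_1$ occurs infinitely often, so
the frame is not a finite union of basic sequences.
\end{example}

\section{Applications to Paving and Restricted Invertibility}

Let $(u_i)$ be an unconditional basis, and let $P_\sigma$ denote its
coordinate projections. An operator $T$ with $u_i^*(Tu_i)=0$ for all
$i$ is \emph{pavable} if for every $\eps>0$ there is a finite partition
of $\N$ with $\|P_\sigma TP_\sigma\|\le\eps$ for all its members
$\sigma$. On $\ell_2$ every such operator is pavable \cite{MSS}. A
\emph{state} on a unital Banach algebra is a functional $\phi$ with
$\|\phi\|=\phi(\Id)=1$.

\begin{corollary}
Let $1<p<\infty$ and $p\ne2$. There are a space $E$ isomorphic to
$\ell_p$, a normalized $1$-unconditional basis $(u_i)$ of $E$, and an
operator $T$ on $E$ with zero diagonal and $\|T\|\le2$, such that:
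\begin{enumerate}
\item[(i)] There is a partition of $\N$ into finite sets $\Omega_n$
such that every $\sigma\subset\Omega_n$ with
$|\sigma|\ge|\Omega_n|/n$ supports a vector $y$ with
\[
\|(\Id-T)y\|<\frac3n\|y\|.
\]
Thus restricted invertibility fails for the operator $\Id-T$, which has
unit diagonal.
\item[(ii)] Every finite partition of $\N$ has a member $\sigma$ with
$\|P_\sigma TP_\sigma\|\ge1$. Thus $T$ is not pavable.
\item[(iii)] Some multiplicative state on the algebra of diagonal
operators has two different extensions to states on the algebra of all
operators on $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
With the notation of the proof of Theorem \ref{th:main}, let
$E=(\sum E_n)_{\ell_p}$ and $T=\bigoplus T_n$. Then (i) follows from
\eqref{eq:goal}, because $\|(\Id-T)(y\one_{\sigma_1})\|\le3\|y\|$.

Call $\sigma\subset\N$ \emph{good} if $\Id-T$ is bounded below on the
closed span of $(u_i)_{i\in\sigma}$. By (i), $\N$ is not a finite union
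of good sets. If $\sigma$ is not good, it supports unit vectors $y$
with $\|y-Ty\|$ arbitrarily small, and so
$\|P_\sigma TP_\sigma\|\ge1$. This proves (ii).

For (iii), choose an ultrafilter $\mathcal U$ containing the
complements of all good sets. No member of $\mathcal U$ is good. The
formula $\psi(S)=\lim_{\mathcal U}u_i^*(Su_i)$ defines a state which is
multiplicative on the diagonal operators, and $\psi(T)=0$. For each
$\sigma\in\mathcal U$ and $n\in\N$, choose a unit vector $y$ supported
in $\sigma$ with $\|y-Ty\|<1/n$, and a functional $y^*$ with
$\|y^*\|=y^*(y)=1$. Let $\phi$ be a weak$^*$ cluster point of the
states $S\mapsto y^*(Sy)$, as $\sigma$ decreases in $\mathcal U$ and
$n\to\infty$. If $D$ is diagonal with entries $d_i$, then
\[
\|Dy-\psi(D)y\|\le\sup_{i\in\sigma}|d_i-\psi(D)|,
\]
so $\phi(D)=\psi(D)$. On the other hand, $\phi(T)=1$.
\end{proof}

\end{document}
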